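\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\x}{\mathbf{x}}

\title{Linearizability of Quadratic Matching Problems is in $\mathsf{coRP}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A quadratic cost function on the perfect matchings or spanning trees of a graph is called linearizable if costs on single edges can reproduce its value on every solution. Given such edge costs, an optimal solution can be found in polynomial time. In 2011, Kabadi and Punnen showed how to recognize linearizable costs on the perfect matchings of a complete bipartite graph. In 2018, \'Custi\'c and Punnen characterized linearizable costs on the spanning trees of some special graphs, including complete and complete bipartite graphs. To our knowledge, both problems have remained open for arbitrary graphs.

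We construct a polynomial that vanishes identically exactly when a cost function on the perfect matchings of a graph is linearizable, and we evaluate it by Pfaffians. This places the linearization problem for perfect matchings of arbitrary graphs, and for cycle covers of arbitrary digraphs, in \(\mathsf{coRP}\), for costs of any degree. We also determine all linearizable quadratic costs on the bases of an arbitrary matroid: they are generated by its separations of order one and two. For spanning trees of arbitrary graphs, we obtain both a complete characterization and a deterministic polynomial time algorithm.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{quadratic matching problem} asks for a cheapest perfect matching when a cost is charged for every edge used and for every pair of edges used together. On complete bipartite graphs this is the quadratic assignment problem, which is NP-hard even to approximate~\cite{SahniGonzalez1976}. When only single edges are charged, a cheapest perfect matching of any graph can be found in polynomial time~\cite{Edmonds1965}. It is therefore natural to ask which quadratic instances are linear instances in disguise.

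Throughout, graphs are finite and simple and have at least one edge. We write \(\cM(G)\) for the set of perfect matchings of \(G\). Let \(E\) be a finite set, with a variable \(z_e\) for each \(e\in E\). A \emph{cost polynomial} is a polynomial
\[
    q=\sum_{S} q_S\prod_{e\in S}z_e
\]
with rational coefficients, given as a list of its nonzero terms. Its value at the incidence vector of \(F\subseteq E\) is \(q(F)=\sum_{S\subseteq F}q_S\). We say that \(q\) is \emph{linearizable} over a family \(\cF\) of subsets of \(E\) if there is a vector \(c\in\Q^E\) such that
\[
    q(F)=\sum_{e\in F}c_e\qquad\text{for every }F\in\cF.
\]
The \emph{linearization problem} is to decide whether such a vector exists, and to find one if it does.

In 2011, Kabadi and Punnen~\cite{KabadiPunnen2011} solved this problem for quadratic costs on the perfect matchings of \(K_{n,n}\), in time \(O(n^4)\). Further characterizations and faster algorithms for structured costs followed~\cite{PunnenKabadi2013,AdamsWaddell2014,CelaDeinekoWoeginger2016}. These results rely on the host graph being complete bipartite. Perfect matchings of arbitrary bipartite graphs correspond to cycle covers of digraphs, and for these de Meijer and Sotirov~\cite{deMeijerSotirov2020} gave several sufficient conditions for linearizability in 2020.

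The problem has also been studied for other families. In 2018, \'Custi\'c and Punnen~\cite{CusticPunnen2018} characterized the linearizable quadratic costs on the spanning trees of complete graphs, complete bipartite graphs, cactuses and some related graphs, leaving arbitrary graphs open. For paths between two given vertices of an acyclic digraph, Hu and Sotirov~\cite{HuSotirov2021} gave a polynomial time algorithm, and \c{C}ela, Klinz, Lendl, Woeginger and Wulf~\cite{CelaEtAl2023} gave a faster one that handles costs of higher degree.

Arbitrary host graphs can be much harder. \c{C}ela, Klinz, Lendl, Orlin, Woeginger and Wulf~\cite{CelaEtAl2021} proved that the linearization problem for simple paths in general digraphs is \(\coNP\)-complete. For perfect matchings of arbitrary graphs, and even for cycle covers, we know of neither a polynomial time algorithm nor a hardness result.

Our approach comes from a recent paper on a different question. Pant and Singh~\cite{PantSingh2026} showed that Pfaffian recognition is in \(\coRP\). They observed that the sign of a perfect matching is determined by a quadratic function of its edges over \(\mathbb F_2\). They then multiplied the monomial of each perfect matching by the value of this function, and evaluated the resulting polynomial through principal minors. We apply the same device to an arbitrary cost polynomial over \(\Q\), and obtain the following result.

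\begin{theorem}
\label{thm:main}
The linearization problem for perfect matchings of arbitrary graphs is in \(\coRP\). This holds for cost polynomials of any degree.
\end{theorem}

Thus there is a randomized polynomial time algorithm that accepts every linearizable instance and rejects every other instance with probability at least \(1/2\). On a linearizable instance, it also returns a correct vector \(c\). We do not obtain a deterministic polynomial time algorithm for perfect matchings of general graphs.

To prove Theorem~\ref{thm:main}, we first compute a single candidate vector \(c\), which is correct whenever any vector is. We then define a polynomial \(R_g(\x)\), where \(g=q-\sum_e c_ez_e\), such that
\[
    q\text{ is linearizable}\quad\Longleftrightarrow\quad R_g(\x)\equiv0.
\]
Its monomials are the perfect matchings on which the candidate fails. It is a combination of Pfaffians, one for each term of \(g\), so it can be tested at a random point, as in Lov\'asz's test for a perfect matching~\cite{Lovasz1979}. For quadratic costs, one trial takes \(O(|V(G)|^3+|E(G)|^2)\) arithmetic operations. For costs of bounded degree, we can also compute the whole space of linearizable instances.

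For spanning trees, we go further and describe that space explicitly. The description holds for every matroid. Let \(N\) be a matroid on \(E\) with rank function \(r\). For \(A\subseteq E\), put
\[
    \lambda(A)=r(A)+r(E\setminus A)-r(E)
    \qquad\text{and}\qquad
    z(A)=\sum_{e\in A}z_e.
\]
A polynomial is \emph{affine on \(N\)} if it agrees with a polynomial of degree at most one on the incidence vectors of all bases. All bases have the same size, so this is the same as being linearizable over the bases when \(r(E)>0\).

\begin{theorem}
\label{thm:structural}
Let \(N\) be a matroid on \(E\). A rational polynomial of degree at most two is affine on \(N\) if and only if it is a linear combination of polynomials of degree at most one, polynomials \(z(K)z_e\) with \(\lambda(K)=0\) and \(e\in E\), and polynomials \(z(A)^2\) with \(\lambda(A)\le1\).
\end{theorem}

The listed polynomials are affine on \(N\) because \(z(K)\) takes one value on the bases and \(z(A)\) takes at most two. The converse is proved by induction. Across a direct sum or a \(2\)-sum, we show that the terms mixing the two sides are generated by the listed polynomials, after which each side can be treated separately. For a \(3\)-connected matroid, we compare the deletion and the contraction of one element, chosen by Tutte's Wheels-and-Whirls Theorem.

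In particular, the condition that \'Custi\'c and Punnen found for complete graphs is necessary and sufficient for every \(3\)-connected graph. We also show that randomness can be removed from our test whenever the solutions can be counted without signs. This gives a deterministic polynomial time algorithm for the spanning trees of every graph, and for the perfect matchings of planar graphs.

Section~\ref{sec:residual} reduces linearizability to a polynomial identity. Section~\ref{sec:randomized} contains the randomized algorithm, a faster trial for quadratic costs, and the computation of certificates and of all linearizable costs. Section~\ref{sec:structural} proves Theorem~\ref{thm:structural} and gives the deterministic algorithms.

\section{An algebraic characterization of linearizable costs}
\label{sec:residual}

We first remove the unknown vector \(c\) from the problem, and then encode what remains as a polynomial identity.

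\subsection{A candidate linearization}

Write \(\chi_F\) for the incidence vector of \(F\). The first lemma uses the standard way of finding the span of a family from an optimization algorithm, due to Edmonds, Lov\'asz and Pulleyblank~\cite{ELP1982}.

\begin{lemma}\label{lem:candidate}
Let \(\cF\) be the family of perfect matchings of a graph, or its family of spanning trees, and suppose that \(\cF\ne\varnothing\). Given a cost polynomial \(q\), one can compute in deterministic polynomial time members \(F_1,\ldots,F_k\) of \(\cF\) and a vector \(c\in\Q^E\) with the following properties, where \(g=q-\sum_ec_ez_e\).
\begin{enumerate}
    \item The vectors \(\chi_{F_1},\ldots,\chi_{F_k}\) are a basis of the span of \(\{\chi_F:F\in\cF\}\), and \(g(F_i)=0\) for all \(i\).
    \item The polynomial \(q\) is linearizable over \(\cF\) if and only if \(g(F)=0\) for every \(F\in\cF\).
\end{enumerate}
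\end{lemma}

\begin{proof}
Start with the empty list. Compute a basis of the vectors \(w\in\Q^E\) that are orthogonal to all incidence vectors in the list. For each basis vector \(w\), maximize and minimize \(w^T\chi_F\) over \(\cF\), by Edmonds' algorithm~\cite{Edmonds1965} or by the greedy algorithm. If some optimum is nonzero, add a member attaining it to the list and repeat. Its incidence vector is independent of the earlier ones, so there are at most \(|E|\) additions. When every optimum is zero, the list spans all the vectors \(\chi_F\). Each \(w\) comes from Gaussian elimination on a \(0/1\) matrix, and so has polynomial size.

Since the vectors \(\chi_{F_i}\) are independent, the equations \(c^T\chi_{F_i}=q(F_i)\) have a solution \(c\), which we compute. If \(g\) vanishes on \(\cF\), then \(c\) linearizes \(q\). Conversely, suppose that \(c'\) linearizes \(q\). Then \(c'-c\) is orthogonal to every \(\chi_{F_i}\), and hence to every \(\chi_F\) with \(F\in\cF\). Therefore \(g(F)=(c'-c)^T\chi_F=0\).
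\end{proof}

\subsection{The residual polynomial}

Let \(G\) have vertices \(1,\ldots,2n\), and let \(\x=(x_e)_{e\in E(G)}\) be new variables. Let \(A\) be the skew-symmetric matrix with \(A_{ij}=x_e\) and \(A_{ji}=-x_e\) for every edge \(e=ij\) with \(i<j\), and with zeros elsewhere. Write \(\x^M=\prod_{e\in M}x_e\). Then
\[
    \Pf(A)=\sum_{M\in\cM(G)}\sign(M)\,\x^M,
\]
where \(\sign(M)\in\{1,-1\}\) depends only on \(M\) and the vertex order. For a cost polynomial \(g\), define the \emph{residual polynomial}
\[
    R_g(\x)=\sum_{M\in\cM(G)}\sign(M)\,g(M)\,\x^M.
\]

\begin{proposition}\label{prop:characterization}
The polynomial \(g\) vanishes on every perfect matching of \(G\) if and only if \(R_g(\x)\equiv0\).
\end{proposition}

\begin{proof}
Different perfect matchings have different monomials, and the coefficient of \(\x^M\) is \(\pm g(M)\).
\end{proof}

The signs thus do no harm, and they make \(R_g\) easy to evaluate. For a matching \(S\), let \(A^S\) be obtained from \(A\) by setting \(x_e=0\) for every edge \(e\notin S\) that shares a vertex with an edge of \(S\).

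\begin{lemma}\label{lem:expansion}
For every cost polynomial \(g\),
\begin{equation}\label{eq:expansion}
    R_g(\x)=\sum_{S\text{ a matching of }G}g_S\,\Pf(A^S).
\end{equation}
\end{lemma}

\begin{proof}
A perfect matching avoids the edges set to zero in \(A^S\) exactly when it contains \(S\). Hence
\[
    \Pf(A^S)=\sum_{\substack{M\in\cM(G)\\ S\subseteq M}}\sign(M)\,\x^M.
\]
The coefficient of \(\x^M\) on the right of \eqref{eq:expansion} is therefore \(\sign(M)\sum_{S\subseteq M}g_S=\sign(M)g(M)\).
\end{proof}

\section{Randomized recognition of linearizable costs}
\label{sec:randomized}

We now test the identity \(R_g\equiv0\) and deduce Theorem~\ref{thm:main}. After that, we speed up the test for quadratic costs and show how to extract certificates from it.

\subsection{Testing identities on perfect matchings}

We use the Schwartz--Zippel lemma~\cite{Schwartz1980,Zippel1979}.

\begin{lemma}\label{lem:sz}
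A nonzero rational polynomial of degree at most \(d\) vanishes with probability at most \(d/t\) when its variables are drawn independently and uniformly from \(\{1,\ldots,t\}\).
\end{lemma}

\begin{theorem}\label{thm:testing}
There is a randomized polynomial time algorithm that takes a graph \(G\) and a cost polynomial \(g\), always accepts if \(g\) vanishes on \(\cM(G)\), and otherwise rejects with probability at least \(1/2\).
\end{theorem}

\begin{proof}
If \(\cM(G)\) is empty, accept. Otherwise let \(|V(G)|=2n\), and carry out the following steps.
\begin{enumerate}
    \item Draw \(\alpha_e\) from \(\{1,\ldots,t\}\) independently and uniformly for every edge \(e\), where \(t\) is the least power of two with \(t\ge 2n\).
    \item Compute \(R_g(\alpha)\) from \eqref{eq:expansion}.
    \item Accept exactly when \(R_g(\alpha)=0\).
\end{enumerate}
Step 2 needs at most one Pfaffian of an integer matrix for each term of \(g\). Pfaffians can be computed in polynomial time~\cite{MSV2004}, so the running time is polynomial in the input length, whatever the degree of \(g\).

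If \(g\) vanishes on \(\cM(G)\), then \(R_g\equiv0\) by Proposition~\ref{prop:characterization}, and the algorithm accepts. Otherwise \(R_g\) is a nonzero polynomial of degree \(n\), and Lemma~\ref{lem:sz} bounds the probability of acceptance by \(n/t\le1/2\).
\end{proof}

\subsection{The linearization problem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(G\) has no perfect matching, every cost is linearizable. Otherwise compute \(c\) and \(g\) by Lemma~\ref{lem:candidate}. The polynomial \(g\) has at most \(|E(G)|\) more terms than \(q\), and it vanishes on \(\cM(G)\) exactly when \(q\) is linearizable. Run the algorithm of Theorem~\ref{thm:testing} on \(g\), and return \(c\) if it accepts.
\end{proof}

A \emph{cycle cover} of a digraph is a set of arcs that enters and leaves every vertex exactly once.

\begin{corollary}\label{cor:covers}
The linearization problem for cycle covers of arbitrary simple digraphs is in \(\coRP\).
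\end{corollary}

\begin{proof}
Replace every vertex \(v\) by two vertices \(v^+\) and \(v^-\), and every arc \((u,v)\) by the edge \(u^+v^-\). Under this bijection from arcs to edges, the cycle covers become the perfect matchings of a bipartite graph. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Efficient evaluation for quadratic costs}

For quadratic \(g\), formula \eqref{eq:expansion} may contain about \(|E(G)|^2/2\) Pfaffians. As in~\cite{PantSingh2026}, one matrix inverse replaces them all. The identities used here are the familiar formulas for local statistics of dimers~\cite{Kenyon1997}.

Let \(A_\alpha\) be the value of \(A\) at \(\alpha\). Suppose that it is invertible, and let \(B=A_\alpha^{-1}=(b_{ij})\). Writing edges as \(e=ij\) and \(f=k\ell\), with \(i<j\) and \(k<\ell\), define
\[
    T_g(\alpha)=g_\varnothing+\sum_{e}g_{\{e\}}\alpha_eb_{ji}
    +\sum_{\{e,f\}}g_{\{e,f\}}\alpha_e\alpha_f
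    \bigl(b_{ji}b_{\ell k}-b_{jk}b_{\ell i}+b_{j\ell}b_{ki}\bigr),
\]
where the last sum is over unordered pairs of vertex disjoint edges.

\begin{lemma}\label{lem:inverse}
If \(g\) has degree at most two and \(A_\alpha\) is invertible, then \(R_g(\alpha)=\Pf(A_\alpha)T_g(\alpha)\).
\end{lemma}

\begin{proof}
Let \(\partial_e\) denote differentiation with respect to \(x_e\). Since \(\Pf(A)\) is multilinear,
\[
    \Pf(A^{\{e\}})=x_e\partial_e\Pf(A)
    \qquad\text{and}\qquad
    \Pf(A^{\{e,f\}})=x_ex_f\partial_e\partial_f\Pf(A).
\]
Regard \(B=A^{-1}\) as a skew-symmetric matrix of rational functions. Differentiating \(\Pf(A)^2=\det(A)\) gives
\[
    \frac{\partial_e\Pf(A)}{\Pf(A)}=\frac12\operatorname{tr}(B\,\partial_eA)=\frac12(b_{ji}-b_{ij})=b_{ji}.
\]
Moreover \(\partial_fB=-B(\partial_fA)B\), so \(\partial_fb_{ji}=-b_{jk}b_{\ell i}+b_{j\ell}b_{ki}\). By the product rule,
\[
    \partial_e\partial_f\Pf(A)=\Pf(A)\bigl(b_{ji}b_{\ell k}-b_{jk}b_{\ell i}+b_{j\ell}b_{ki}\bigr).
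\]
Substitute these expressions into \eqref{eq:expansion} and evaluate at \(\alpha\).
\end{proof}

\begin{corollary}\label{cor:fast}
If \(g\) has degree at most two, the test of Theorem~\ref{thm:testing} can be performed with \(O(|V(G)|^3+|E(G)|^2)\) arithmetic operations.
\end{corollary}

\begin{proof}
Accept if \(|V(G)|\) is odd. Otherwise let \(|V(G)|=2n\), and draw \(\alpha\) as before, with \(t\ge4n\). Reject if \(A_\alpha\) is invertible and \(T_g(\alpha)\ne0\), and accept in all other cases. Inverting \(A_\alpha\) takes \(O(|V(G)|^3)\) operations, and computing \(T_g(\alpha)\) takes \(O(|E(G)|^2)\) more.

By Lemma~\ref{lem:inverse}, the test rejects exactly when \(\Pf(A)R_g\) is nonzero at \(\alpha\). If \(g\) vanishes on \(\cM(G)\), this never happens. Otherwise \(\Pf(A)R_g\) is a nonzero polynomial of degree \(2n\), so it happens with probability at least \(1/2\).
\end{proof}

\subsection{Finding certificates and all linearizable costs}

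The next result uses the self-reduction of Pant and Singh~\cite{PantSingh2026}.

\begin{theorem}\label{thm:certificate}
There is a randomized polynomial time algorithm that, given a cost polynomial \(g\) that does not vanish on \(\cM(G)\), finds with probability at least \(1/2\) a perfect matching \(M\) with \(g(M)\ne0\).
\end{theorem}

\begin{proof}
With probability at least \(1/2\), the algorithm of Theorem~\ref{thm:testing} produces a point \(\beta\) with \(R_g(\beta)\ne0\). Visit the vertices one at a time. At a vertex \(v\), and for an edge \(e\) at \(v\), let \(\beta^{(e)}\) arise from \(\beta\) by giving weight zero to all other edges at \(v\). Each monomial of \(R_g\) has exactly one variable belonging to an edge at \(v\), so
\[
    R_g(\beta)=\sum_{e\ni v}R_g(\beta^{(e)}).
\]
Evaluate the summands by \eqref{eq:expansion}, choose a nonzero one, and replace \(\beta\) by the corresponding \(\beta^{(e)}\).

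After the last vertex, the edges of nonzero weight form a matching \(M\), and still \(R_g(\beta)\ne0\). Hence \(M\) is perfect and \(R_g(\beta)=\sign(M)g(M)\beta^M\), so \(g(M)\ne0\).
\end{proof}

Apply this to the polynomial \(g\) of Lemma~\ref{lem:candidate}, and write \(\chi_M=\sum_i\mu_i\chi_{F_i}\). Then \(q(M)\ne\sum_i\mu_iq(F_i)\), which certifies that \(q\) is not linearizable.

Hu and Sotirov~\cite{HuSotirov2021} derived lower bounds for quadratic problems from linearizable instances, and their strongest bound requires a spanning set of these instances. We can compute one.

\begin{corollary}\label{cor:space}
For every fixed \(d\ge1\), there is a randomized polynomial time algorithm that, given a graph \(G\), computes with probability at least \(1/2\) a basis of the space of cost polynomials of degree at most \(d\) that are linearizable over \(\cM(G)\).
\end{corollary}

\begin{proof}
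Let \(D\) be the number of subsets of \(E(G)\) of size at most \(d\). Maintain a list of perfect matchings, initially empty. In each round, compute a basis of the space \(W\) of cost polynomials of degree at most \(d\) that vanish on the list. Run the algorithm of Theorem~\ref{thm:certificate} on every basis element, \(\lceil\log_2(2D+2)\rceil\) times each. If a perfect matching is found, add it to the list and begin a new round. Otherwise stop.

Every addition lowers the dimension of \(W\), so there are at most \(D+1\) rounds. If some element of \(W\) does not vanish on \(\cM(G)\), then some basis element does not, and the algorithm stops in that round with probability at most \(1/(2D+2)\). With probability at least \(1/2\), the final space \(W\) therefore consists exactly of the cost polynomials of degree at most \(d\) that vanish on \(\cM(G)\). The required space is the sum of \(W\) and the span of the variables \(z_e\).
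\end{proof}

\section{A structural characterization of linearizable costs}
\label{sec:structural}

We turn to Theorem~\ref{thm:structural} and its consequences for spanning trees. Our matroid terminology follows Oxley~\cite{Oxley2011}. A matroid is \emph{connected} if \(\lambda(A)\ge1\) for every nonempty proper subset \(A\). It is \emph{\(3\)-connected} if, in addition, \(\lambda(A)\ge2\) whenever \(A\) and its complement both have at least two elements. We write \(A+e\) and \(A-e\) for \(A\cup\{e\}\) and \(A\setminus\{e\}\).

Let \(D(N)\) be the span of the differences of incidence vectors of bases of \(N\). The following is the usual formula for the dimension of a base polytope~\cite{FeichtnerSturmfels2005}.

\begin{lemma}\label{lem:directions}
The space \(D(N)\) consists of the vectors whose coordinates sum to zero on every component of \(N\).
\end{lemma}

We need two theorems of Tutte. The second part below is the Wheels-and-Whirls Theorem; see~\cite[Chapters~4 and~8]{Oxley2011}.

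\begin{lemma}\label{lem:tutte}
Let \(N\) be a matroid.
\begin{enumerate}
    \item If \(N\) is connected and \(e\) is an element, then \(N\backslash e\) or \(N/e\) is connected. If \(N\) is \(3\)-connected and has at least four elements, then both are connected.
    \item If \(N\) is \(3\)-connected and has at least four elements, then either \(N\backslash e\) or \(N/e\) is \(3\)-connected for some \(e\), or \(N\) is a wheel or a whirl of rank at least three.
\end{enumerate}
\end{lemma}

We also use the standard properties of \(2\)-sums~\cite[Chapters~7 and~8]{Oxley2011}.

\begin{lemma}\label{lem:twosum}
Let \(N\) be connected, and let \((A,A')\) be a partition of its ground set with \(|A|,|A'|\ge2\) and \(\lambda(A)=1\). Then \(N\) is the \(2\)-sum of connected matroids \(N_1\) on \(A+p\) and \(N_2\) on \(A'+p\), where \(p\) is a new element. Its dual is the \(2\)-sum of their duals. The bases of \(N\) are the unions of a basis of \(N_1\backslash p\) with a basis of \(N_2/p\), and the unions of a basis of \(N_1/p\) with a basis of \(N_2\backslash p\). If \(r_i\) is the rank function of \(N_i\), then for \(X\subseteq A\) and \(Y\subseteq A'\),
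\begin{equation}\label{eq:rank}
    r(X\cup Y)=\min\{r_1(X)+r_2(Y),\ r_1(X+p)+r_2(Y+p)-1\}.
\end{equation}
\end{lemma}

Let \(\cL(N)\) be the span of the polynomials listed in Theorem~\ref{thm:structural}. For a finite set \(F\), let \(\cL_0(F)\) be the span of the polynomials of degree at most one in the variables indexed by \(F\), together with all \(z_f^2\) and \(z(F)z_f\) for \(f\in F\). Since \(\lambda(E)=0\) and \(\lambda(\{e\})\le1\), we always have \(\cL_0(E)\subseteq\cL(N)\). Also,
\begin{equation}\label{eq:complement}
    z(E\setminus A)^2-z(A)^2=z(E)\bigl(z(E\setminus A)-z(A)\bigr)\in\cL_0(E).
\end{equation}
It follows that \(\cL(N)=\cL_0(E)\) when \(N\) is \(3\)-connected. The substitution \(z_e\mapsto1-z_e\) exchanges the bases of \(N\) with those of its dual. It preserves \(\cL(N)\), and the dual has the same function \(\lambda\). We may therefore pass to the dual when convenient.

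The next lemma removes one element from a \(3\)-connected matroid.

\begin{lemma}\label{lem:step}
Let \(N\) be a \(3\)-connected matroid on \(E\), with \(|E|\ge4\), and let \(e\in E\). Let \(q\) be affine on \(N\) and have degree at most two. Let \(q'\) be obtained from \(q\) by setting \(z_e=0\). Then \(q'\) is affine on both \(N\backslash e\) and \(N/e\). If \(q'\in\cL_0(E-e)\), then \(q\in\cL_0(E)\).
\end{lemma}

\begin{proof}
The bases of \(N\backslash e\) are the bases of \(N\) avoiding \(e\), and those of \(N/e\) come from the bases containing \(e\). Setting \(z_e=1\) in \(q\) gives a polynomial that differs from \(q'\) only in degree at most one. This proves the first assertion.

Suppose that \(q'\in\cL_0(E-e)\). Since \(z(E-e)z_f=z(E)z_f-z_ez_f\), the polynomial \(q\) is congruent modulo \(\cL_0(E)\) to \(z_e\ell\), where \(\ell\) is a linear form in the variables indexed by \(E-e\). Every element of \(\cL_0(E)\) is affine on \(N\). Hence \(z_e\ell\) agrees on all bases with some polynomial \(h\) of degree at most one.

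By Lemma~\ref{lem:tutte}, both \(N\backslash e\) and \(N/e\) are connected. The polynomial \(h\) vanishes on the bases of \(N\backslash e\). By Lemma~\ref{lem:directions}, its restriction to \(z_e=0\) is a multiple of \(z(E-e)-r(E)\). Thus \(h\) agrees on the bases of \(N\) with \(\gamma z_e\), for some constant \(\gamma\). It follows that \(\ell\) takes the constant value \(\gamma\) on the bases of \(N/e\). By Lemma~\ref{lem:directions} again, \(\ell\) is a multiple of \(z(E-e)\). Therefore \(z_e\ell\) is a multiple of \(z(E)z_e-z_e^2\), which lies in \(\cL_0(E)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structural}]
For every basis \(B\) and every set \(A\),
\[
    r(A)-\lambda(A)\le|B\cap A|\le r(A).
\]
If \(\lambda(K)=0\), then \(z(K)z_e\) agrees with \(r(K)z_e\) on the bases. If \(\lambda(A)\le1\), then the product \((z(A)-r(A))(z(A)-r(A)+1)\) vanishes on the bases. So every element of \(\cL(N)\) is affine on \(N\).

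For the converse, let \(q\) have degree at most two and be affine on \(N\). We prove that \(q\in\cL(N)\) by induction on \(|E|\). By the previous paragraph, we are free to subtract elements of \(\cL(N)\) from \(q\). If \(|E|\le3\), then every set has \(\lambda\le1\). In that case \(\cL(N)\) contains every \(z_e^2\) and every
\[
    2z_ez_f=z(\{e,f\})^2-z_e^2-z_f^2,
\]
and there is nothing to prove. Assume that \(|E|\ge4\).

We make two observations about a partition \((A,A')\) of \(E\). Write \(q=q_1+q_2+\beta\), where \(q_1\) involves only \(A\), \(q_2\) involves only \(A'\), and \(\beta\) is a bilinear form on \(\Q^A\times\Q^{A'}\). First, suppose that \(B_1,C_1\subseteq A\) and \(B_2,C_2\subseteq A'\), and that the four unions below are bases. Since \(q\) is affine on \(N\),
\begin{equation}\label{eq:mixed}
\begin{aligned}
    0&=q(B_1\cup B_2)-q(C_1\cup B_2)-q(B_1\cup C_2)+q(C_1\cup C_2)\\
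     &=\beta(\chi_{B_1}-\chi_{C_1},\,\chi_{B_2}-\chi_{C_2}).
\end{aligned}
\end{equation}
Second, a bilinear form that vanishes on a product \(U\times U'\) of subspaces is a sum of products \(\ell\ell'\) of linear forms, in each of which \(\ell\) vanishes on \(U\) or \(\ell'\) vanishes on \(U'\).

\medskip\noindent
\emph{Case 1: \(N\) is disconnected.} Choose the partition with both parts nonempty and \(\lambda(A)=0\). By \eqref{eq:mixed}, the form \(\beta\) vanishes on \(D(N|A)\times D(N|A')\). By Lemma~\ref{lem:directions} and the second observation, \(\beta\) is a combination of polynomials \(z(K)z_e\), where \(K\) is a component of \(N\). These lie in \(\cL(N)\), so we may assume that \(\beta=0\).

Fixing a basis of \(N|A'\) now shows that \(q_1\) is affine on \(N|A\). By induction, \(q_1\in\cL(N|A)\). Subsets of \(A\) have the same value of \(\lambda\) in \(N|A\) as in \(N\), so \(q_1\in\cL(N)\). The same holds for \(q_2\).

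\medskip\noindent
\emph{Case 2: \(N\) is connected but not \(3\)-connected.} Take \(A,A',N_1,N_2\) and \(p\) as in Lemma~\ref{lem:twosum}. Let \(Z\subseteq\Q^A\) and \(Z'\subseteq\Q^{A'}\) be the spaces of vectors with coordinate sum zero. By \eqref{eq:mixed}, the form \(\beta\) vanishes on
\[
    D(N_1\backslash p)\times D(N_2/p)
    \qquad\text{and on}\qquad
    D(N_1/p)\times D(N_2\backslash p).
\]

We first arrange that \(\beta\) vanishes on \(Z\times Z'\). This already holds if the two matroids in one of these products are both connected. Otherwise, Lemma~\ref{lem:tutte} shows that either both deletions or both contractions are connected. By duality, assume that both deletions are. Then \(\beta\) vanishes on \(Z\times D(N_2/p)\) and on \(D(N_1/p)\times Z'\). So it induces a bilinear form on
\[
    \bigl(Z/D(N_1/p)\bigr)\times\bigl(Z'/D(N_2/p)\bigr).
\]
By Lemma~\ref{lem:directions}, it agrees on \(Z\times Z'\) with a combination of products \(z(K)z(K')\), where \(K\) is a component of \(N_1/p\) and \(K'\) is a component of \(N_2/p\).

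We claim that these products lie in \(\cL(N)\). Let \(X\in\{\varnothing,K\}\) and \(Y\in\{\varnothing,K'\}\). Since \(X\) is a union of components of \(N_1/p\),
\[
    r_1(X+p)+r_1((A\setminus X)+p)=r(N_1)+1,
\]
and the corresponding equation holds for \(Y\) in \(N_2\). Bound the ranks of \(X\cup Y\) and of its complement by the second term in \eqref{eq:rank}. Their sum is at most \(r(N_1)+r(N_2)=r(N)+1\), so \(\lambda(X\cup Y)\le1\). The claim follows from
\[
    2z(K)z(K')=z(K\cup K')^2-z(K)^2-z(K')^2.
\]
After subtracting the products, \(\beta\) vanishes on \(Z\times Z'\).

By the second observation, we now have \(\beta=\ell\,z(A')+z(A)\,\ell'\), where \(\ell\) is a linear form on \(\Q^A\) and \(\ell'\) is one on \(\Q^{A'}\). Subtracting \(z(E)(\ell+\ell')\in\cL(N)\) removes all terms that mix the two sides. After also subtracting a polynomial of degree at most one, we may assume that \(q=q_1+q_2\) and that \(q\) vanishes on every basis of \(N\).

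Fixing a basis of \(N_2/p\) shows that \(q_1\) is constant on the bases of \(N_1\backslash p\). Likewise, it is constant on the bases of \(N_1/p\). So on the bases of \(N_1\), it agrees with an affine function of \(z_p\). The matroid \(N_1\) is smaller than \(N\), and induction gives \(q_1\in\cL(N_1)\).

Now substitute \(-z(A)\) for \(z_p\). This fixes \(q_1\), which does not involve \(z_p\). Since \(N_1\) is connected, the only generators of \(\cL(N_1)\) of the second kind are \(0\) and the \(z(A+p)z_e\), and these become zero. For \(X\subseteq A\), the substitution fixes \(z(X)^2\) and sends \(z((A\setminus X)+p)^2\) to \(z(X)^2\). The sets \(X\) and \((A\setminus X)+p\) are complementary in \(N_1\), so they have the same value of \(\lambda\) there. By \eqref{eq:rank},
\[
    r(X)=r_1(X)
    \qquad\text{and}\qquad
    r(E\setminus X)=r_1((A\setminus X)+p)+r(N_2)-1,
\]
so this value is also \(\lambda(X)\) in \(N\). Thus the substitution maps \(\cL(N_1)\) into \(\cL(N)\), and \(q_1\in\cL(N)\). By symmetry, \(q_2\in\cL(N)\).

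\medskip\noindent
\emph{Case 3: \(N\) is \(3\)-connected.} For an element \(e\), let \(q'\) be as in Lemma~\ref{lem:step}. By that lemma and induction, \(q'\) lies in both \(\cL(N\backslash e)\) and \(\cL(N/e)\). It suffices to choose \(e\) so that \(q'\in\cL_0(E-e)\). This is immediate if \(N\backslash e\) or \(N/e\) is \(3\)-connected. By Lemma~\ref{lem:tutte}, we may therefore assume that \(N\) is a wheel or a whirl of rank \(k\ge3\).

Let the underlying wheel graph have hub \(u\) and rim vertices \(v_1,\ldots,v_k\) in cyclic order. Put
\[
    e=v_1v_2,\qquad f=uv_1,\qquad g=uv_2,\qquad f'=v_kv_1,\qquad g'=v_2v_3.
\]
Let \(B\) be the set of spokes. The four sets
\begin{equation}\label{eq:square}
    B,\qquad B-f+f',\qquad B-g+g',\qquad B-f-g+f'+g'
\end{equation}
are spanning trees of the wheel graph that avoid \(e\), so they are bases of \(N\backslash e\). A polynomial that is affine on \(N\backslash e\) has the same total on the first and last of them as on the middle two.

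Suppose first that \(N\) is not the cycle matroid of \(K_4\). In \(N/e\), the elements \(f\) and \(g\) are parallel. The matroid \(N'=N/e\backslash g\) is a wheel of rank at least three or a whirl of rank at least two, so it is \(3\)-connected and has at least four elements. Let \((X,Y)\) be a partition of \(E-e\) with \(f\in X\), \(|X|,|Y|\ge2\), and \(\lambda(X)\le1\) in \(N/e\). Deleting \(g\) does not increase \(\lambda\), so \(X-g\) or \(Y-g\) has at most one element. Hence \(X=\{f,g\}\), or \(Y=\{g,y\}\) for some \(y\ne f\). In the second case, \(Y\) has rank two and \(X=E(N')-y\) is spanning, so \(\lambda(X)=2\), a contradiction.

Since \(N/e\) is connected, \eqref{eq:complement} now shows that \(q'\) is congruent to \(\gamma z_fz_g\) modulo \(\cL_0(E-e)\), for some constant \(\gamma\). Then \(\gamma z_fz_g\) is affine on \(N\backslash e\). Its values on the sets \eqref{eq:square} are \(\gamma,0,0,0\). Hence \(\gamma=0\), as required.

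Finally, suppose that \(N\) is the cycle matroid of \(K_4\), and let \(h=uv_3\). Then \(N/e\) is connected of rank two, with parallel classes \(\{f,g\}\), \(\{f',g'\}\) and \(\{h\}\). A set has \(\lambda\le1\) in \(N/e\) exactly when it or its complement lies inside a parallel class. So \(q'\) is congruent to \(\gamma z_fz_g+\gamma'z_{f'}z_{g'}\) modulo \(\cL_0(E-e)\), and this polynomial is affine on \(N\backslash e\). The sets \eqref{eq:square} give \(\gamma+\gamma'=0\). The bases of \(N\backslash e\) also satisfy
\[
    \chi_{\{f,g,h\}}+\chi_{\{g,f',g'\}}=\chi_{\{f',g,h\}}+\chi_{\{f,g,g'\}},
\]
which gives \(\gamma+\gamma'=\gamma\). Therefore \(\gamma=\gamma'=0\). This completes the induction.
\end{proof}

Applied to cycle matroids, Theorem~\ref{thm:structural} characterizes the linearizable quadratic costs on the spanning trees of every connected graph. For \(3\)-connected graphs, it reduces to the \emph{weak sum} condition that appears in~\cite{CusticPunnen2018}.

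\begin{corollary}\label{cor:weak-sum}
Let \(G\) be a \(3\)-connected graph. A quadratic cost polynomial \(q\) is linearizable over the spanning trees of \(G\) if and only if there is a vector \(a\in\Q^{E(G)}\) such that \(q_{\{e,f\}}=a_e+a_f\) for all distinct edges \(e\) and \(f\).
\end{corollary}

\begin{proof}
The cycle matroid \(N\) of a simple \(3\)-connected graph is \(3\)-connected, so \(\cL(N)=\cL_0(E(G))\). The coefficient of \(z_ez_f\) in \(z(E(G))\sum_ha_hz_h\) is \(a_e+a_f\), and the other generators of \(\cL_0(E(G))\) contain no product of two distinct variables.
\end{proof}

We end with the deterministic algorithms. They replace the residual polynomial by a sum of squares, which is expanded in the same way as \eqref{eq:expansion}.

\begin{corollary}\label{cor:deterministic}
For cost polynomials of any degree, the linearization problem can be solved in deterministic polynomial time for the spanning trees of any connected graph, and for the perfect matchings of any graph given with a Pfaffian orientation. In particular, it can be solved in deterministic polynomial time for the perfect matchings of planar graphs.
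\end{corollary}

\begin{proof}
Let \(\cF\) be the family in question, which we may assume to be nonempty. Compute \(g\) by Lemma~\ref{lem:candidate}. Let \(\tau(S)\) be the number of members of \(\cF\) that contain \(S\). Then
\[
    \sum_{F\in\cF}g(F)^2=\sum_{S,S'}g_Sg_{S'}\,\tau(S\cup S'),
\]
and \(q\) is linearizable exactly when this number is zero. It remains to compute \(\tau\).

For spanning trees, \(\tau(S)=0\) if \(S\) contains a cycle. Otherwise \(\tau(S)\) is the number of spanning trees of the multigraph \(G/S\), which is a determinant by Kirchhoff's theorem. For perfect matchings, \(\tau(S)=0\) unless \(S\) is a matching. In that case, set \(x_e=\pm1\) according to the Pfaffian orientation. All perfect matchings then contribute the same sign, so \(\tau(S)=|\Pf(A^S)|\). A Pfaffian orientation of a planar graph can be found in polynomial time~\cite{Kasteleyn1967}.
\end{proof}

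\section{Open questions}

The main question left open is whether the algorithm of Theorem~\ref{thm:main} can be made deterministic, even for quadratic costs on bipartite graphs. After clearing denominators, \(R_g\) has a small arithmetic circuit over the integers. Hence the identity test of Goel~\cite{Goel2026}, which rests on recent unrefereed lower bounds for the permanent, would give a deterministic subexponential algorithm. A polynomial time algorithm might instead come from an analogue of Theorem~\ref{thm:structural} that lists generators for the linearizable quadratic costs on perfect matchings. We also do not know whether the polynomials of degree \(d\ge3\) that are affine on a matroid can be described by its separations of order at most \(d\).

\section*{AI Disclosure}
This manuscript, including its proofs, was produced by an AI system. It has not been refereed.

\end{document}
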